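\documentclass{article}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Nakayama automorphisms and change of field\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murray proved that changing the ground field of a Frobenius algebra does not change its Nakayama automorphism. We give a short proof that treats all fields at once and uses only linear algebra (Theorem~\ref{main}). The same idea shows that a Frobenius algebra is symmetric iff its commutator subspace contains no nonzero ideal (Theorem~\ref{criterion}). This extends Murray's characterization of symmetric algebras to finite fields, a case he left open.
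\end{abstract}

\section{Introduction}

A finite-dimensional algebra $R$ over a field $k$ is \textit{Frobenius} if there is a $k$-linear map $\lambda\colon R\to k$ that vanishes on no nonzero left ideal. We call such a $\lambda$ a \textit{Frobenius functional}. Its \textit{Nakayama automorphism} is the automorphism $\sigma$ of $R$ determined by
\begin{equation}\label{nak}
\lambda(rs)=\lambda(s\sigma(r))\qquad(\forall r,s\in R),
\end{equation}
and $R$ is \textit{symmetric} if $\lambda$ can be chosen so that $\sigma$ is the identity.

The center of $R$ may contain a second field $\ell$, unrelated to $k$, over which $R$ is also finite-dimensional. Do the two fields give the same Nakayama automorphisms? Murray \cite[Theorem 4]{murray} showed that they do. He treats local algebras first and then divides the general problem into two cases. If the fields are finite extensions of a common subfield, he uses a transfer argument suggested by Lam (see also \cite{suarez}). Otherwise they are infinite, and he builds a hyperplane by moving between the socle and $R/\rad R$, using the Artin--Wedderburn theorem, the symmetry of semisimple algebras, and lemmas on avoiding subspaces and on matrix commutators.

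The shortest route previously known to us is through the duality theory of Artin algebras \cite[Section II.3]{ars}. If $Z$ is the center of $R$, adjunction gives $\Hom_k(R,k)\simeq\Hom_Z(R,\Hom_k(Z,k))$. One identifies $\Hom_k(Z,k)$ as an injective hull of $Z/\rad Z$, appeals to the uniqueness of injective hulls, and recovers $\sigma$ from the resulting bimodule. This method also applies to algebras that are not Frobenius; Hashimoto \cite[Section 3]{hashimoto} observes, in much greater generality, that symmetry is independent of the base ring because the canonical bimodule is.

Our proof needs none of this module theory and has no cases. On an indecomposable factor of $R$, we choose one linear functional over $\ell$ and test it with one linear functional over $k$. The only other ingredient is Fitting's decomposition of a linear map, which we prove in passing. We do not even assume the classical fact that $R$ is Frobenius over $\ell$, since the argument proves it. The same test then settles a question raised at the end of \cite{murray}.

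The first of the two functionals is the one Murray uses for local algebras \cite[Theorem 3]{murray}; what we add is the reason it works for every indecomposable algebra. The orthogonality of commutators and central elements behind our test is classical for symmetric algebras, and a twisted form of it appears in Holm and Zimmermann \cite[Section 2]{hz}. The automorphism itself goes back to Nakayama \cite{nak}, and \cite{lam} is our general reference.

\section{The Nakayama automorphism}

Let $\lambda\colon R\to k$ be a Frobenius functional. Applying the definition to the left ideal $Rx$ gives
\begin{equation}\label{nondeg}
\lambda(Rx)=0\ \Longrightarrow\ x=0.
\end{equation}
So by counting dimensions,
\begin{equation}\label{rep}
\text{every $k$-linear map $R\to k$ is $x\mapsto\lambda(xu)$ for a unique $u\in R$.}
\end{equation}
In particular, (\ref{nak}) determines $\sigma$.

Call a nonzero ring \textit{indecomposable} if it is not the direct sum of two nonzero two-sided ideals. The following is a form of Fitting's lemma. In this section we need it only for central $u$, where it is a familiar fact.

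\begin{lemma}\label{fitting}
Let $R$ be an indecomposable finite-dimensional algebra. If $Ru=uR$, then $u$ is nilpotent or a unit.
\end{lemma}

\textit{Proof}.
Choose $n\geq1$ with $Ru^n=Ru^{2n}$. The linear map $x\mapsto xu^n$ on $R$ is then bijective on its image, so $R$ is the direct sum of its image and its kernel. Both are two-sided ideals because $Ru^n=u^nR$. Hence the image is $0$ or $R$.
\qed

\begin{theorem}\label{main}
Let $R$ be a finite-dimensional algebra over each of two fields $k$ and $\ell$, and let $\lambda\colon R\to k$ be a Frobenius functional with Nakayama automorphism $\sigma$. Then there is a Frobenius functional $\mu\colon R\to\ell$ whose Nakayama automorphism is also $\sigma$.
\end{theorem}

\textit{Proof}.
On a direct product of algebras, a functional is Frobenius iff its restrictions to the factors are, and its Nakayama automorphism is then the product of theirs. So we may assume that $R$ is indecomposable.

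Let $C\subseteq\ker\lambda$ be the additive group generated by all $rs-s\sigma(r)$. It is a subspace over both fields, since a central scalar can be absorbed into $s$. Fix a minimal left ideal $I$. As $\lambda(I)\neq0$, we have $I\not\subseteq C$, so there is an $\ell$-linear map $\mu\colon R\to\ell$ that vanishes on $C$ but not on $I$. Then $\mu(rs)=\mu(s\sigma(r))$, and it remains to show that any left ideal $L\subseteq\ker\mu$ is zero.

The $k$-subspace $L+C$ lies in $\ker\mu$, so it does not contain $I$. By (\ref{rep}), some functional $x\mapsto\lambda(xz)$ vanishes on $L+C$ but not on $I$. Vanishing on $C$, together with (\ref{nak}), gives
\[
\lambda(s\,\sigma(r)z)=\lambda(rsz)=\lambda(s\,z\sigma(r))\qquad(\forall r,s\in R),
\]
so $z$ is central by (\ref{nondeg}). Now $0\neq Iz\subseteq I$, so $Iz=I$. Thus $z$ is not nilpotent, and by Lemma~\ref{fitting} it is a unit. But $Lz$ is a left ideal in $\ker\lambda$, so $Lz=0$, and therefore $L=0$.
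\qed

Exchanging the roles of the fields, we see that the Nakayama automorphisms of $R$ over $k$ are exactly its Nakayama automorphisms over $\ell$. This is Murray's theorem.

\section{Corollaries}

We next recover the consequences drawn in \cite[Section 3]{murray}. Throughout this section, $R$ is finite-dimensional over both $k$ and $\ell$. When $R$ is Frobenius, $\lambda$, $\mu$ and $\sigma$ are as in Theorem~\ref{main}.

\begin{corollary}
If $R$ is Frobenius, the functors $\Hom_k(-,k)$ and $\Hom_\ell(-,\ell)$ from left $R$-modules to right $R$-modules are naturally isomorphic.
\end{corollary}

\textit{Proof}.
For a left module $X$, consider the natural map $f\mapsto\lambda\circ f$ from $\Hom_R(X,R)$ to $\Hom_k(X,k)$. It is bijective. Indeed, given $g\in\Hom_k(X,k)$ and $x\in X$, (\ref{rep}) supplies a unique $f(x)$ with $\lambda(rf(x))=g(rx)$ for all $r$, and uniqueness makes $f$ an $R$-homomorphism. Since $\lambda(f(rx))=\lambda(f(x)\sigma(r))$, the right action of $r$ on $\Hom_k(X,k)$ corresponds to multiplying the values of $f$ on the right by $\sigma(r)$. All of this holds for $\mu$ with the same $\sigma$, so $\lambda\circ f\mapsto\mu\circ f$ is the required isomorphism.
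\qed

\begin{corollary}
If $R$ is Frobenius, then $\Hom_k(R,k)\simeq\Hom_\ell(R,\ell)$ as $(R,R)$-bimodules.
\end{corollary}

\textit{Proof}.
The actions are $(agb)(x)=g(bxa)$. By (\ref{rep}), $a\lambda\mapsto a\mu$ is an isomorphism of left modules. It respects the right action because $\lambda b=\sigma(b)\lambda$ and $\mu b=\sigma(b)\mu$.
\qed

\begin{corollary}
$R$ is symmetric over $k$ iff it is symmetric over $\ell$.
\end{corollary}

\textit{Proof}.
Take $\sigma$ to be the identity in Theorem~\ref{main}.
\qed

\section{Ring-theoretic characterization of symmetric algebras}

The test used in Section 2 also describes the Nakayama automorphisms without reference to any field. For a ring automorphism $\alpha$ of $R$, let $C_\alpha$ be the additive group generated by all $rs-s\alpha(r)$. As before, it is a $k$-subspace. When $\alpha$ is the identity, it is the commutator subspace $[R,R]$.

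\begin{theorem}\label{criterion}
Let $R$ be a Frobenius algebra over any field $k$. A ring automorphism $\alpha$ is the Nakayama automorphism of some Frobenius functional iff $C_\alpha$ contains no nonzero two-sided ideal. In particular, $R$ is symmetric iff $[R,R]$ contains no nonzero two-sided ideal.
\end{theorem}

\textit{Proof}.
A Frobenius functional with Nakayama automorphism $\alpha$ vanishes on $C_\alpha$, so the condition is necessary.

For the converse, fix any Frobenius functional $\lambda$, with Nakayama automorphism $\sigma$. Write $R$ as a product of indecomposable algebras, let $B$ be one of the factors, and let $I\subseteq B$ be a minimal two-sided ideal. Since $I\not\subseteq C_\alpha$, some functional $x\mapsto\lambda(xu)$ vanishes on $C_\alpha$ but not on $I$. Then $\lambda(s\alpha(r)u)=\lambda(rsu)=\lambda(su\sigma(r))$ for all $r,s$, so
\begin{equation}\label{twist}
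\alpha(r)u=u\sigma(r)\qquad(\forall r\in R).
\end{equation}
Multiplying $u$ by the identity element of $B$ affects neither (\ref{twist}) nor $Iu$, so we may assume $u\in B$. By (\ref{twist}), $Bu=Ru=uR=uB$. Hence $Iu$ is a nonzero two-sided ideal inside $I$, and so $Iu=I$. Thus $u$ is not nilpotent, and by Lemma~\ref{fitting} it is a unit of $B$.

Adding these elements over all factors $B$, we obtain a unit $w$ of $R$ that satisfies (\ref{twist}). Then $x\mapsto\lambda(xw)$ is a Frobenius functional, and its Nakayama automorphism is $\alpha$ because
\[
\lambda(rsw)=\lambda(sw\sigma(r))=\lambda(s\alpha(r)w).
\]
This completes the proof.
\qed

The Frobenius hypothesis cannot be dropped: the commutative algebra $k[x,y]/(x,y)^2$ has no nonzero commutators and is not symmetric.

Murray \cite[Theorem 7]{murray} proved the next statement for infinite $k$ and left open whether that restriction is needed. We do not know of an earlier answer. To deduce it we use two standard facts about a finite-dimensional algebra $R$ with radical $J$. First, $\Hom_k(R/J,k)\simeq R/J$ as bimodules, because semisimple algebras are symmetric \cite[Example 16.59]{lam}. Second, $\Hom_k(R,k)$ is an injective hull of the left module $R/J$ \cite[Section 3]{lam}.

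\begin{corollary}
Let $R$ be a finite-dimensional algebra over any field $k$. Then $R$ is symmetric iff $\soc({}_RR)\simeq R/J$ as $(R,R)$-bimodules and $[R,R]$ contains no nonzero left ideal.
\end{corollary}

\textit{Proof}.
The forward implication is argued as in \cite{murray}. Let $\lambda$ be a Frobenius functional that vanishes on $[R,R]$; then $[R,R]$ contains no nonzero left ideal. The bimodule isomorphism $u\mapsto u\lambda$ carries $\soc({}_RR)=\{u:Ju=0\}$ onto the functionals vanishing on $J$. So $\soc({}_RR)\simeq\Hom_k(R/J,k)\simeq R/J$.

Conversely, if $\soc({}_RR)\simeq R/J$, then ${}_RR$ embeds in the injective hull $\Hom_k(R,k)$ of its socle. The image of $1$ is a Frobenius functional, and Theorem~\ref{criterion} shows that $R$ is symmetric.
\qed

\begin{thebibliography}{9}

\bibitem{ars} M.\ Auslander, I.\ Reiten, S.\ O.\ Smal\o, Representation Theory of Artin Algebras, Cambridge Stud.\ Adv.\ Math., Vol.\ 36, Cambridge University Press, 1995.

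\bibitem{hashimoto} M.\ Hashimoto, Higher-dimensional absolute versions of symmetric, Frobenius, and quasi-Frobenius algebras, arXiv:1609.07613.

\bibitem{hz} T.\ Holm, A.\ Zimmermann, Deformed preprojective algebras of type L: K\"ulshammer spaces and derived equivalences, arXiv:1010.0178.

\bibitem{lam} T.\ Y.\ Lam, Lectures on Modules and Rings, Grad.\ Texts in Math., Vol.\ 189, Springer-Verlag, 1999.

\bibitem{murray} W.\ Murray, Nakayama automorphisms of Frobenius algebras, J.\ Algebra 269 (2003) 599--609. Theorem numbers refer to arXiv:1402.4559.

\bibitem{nak} T.\ Nakayama, On Frobeniusean algebras.\ I, Ann.\ of Math.\ 40 (1939) 611--633; II, Ann.\ of Math.\ 42 (1941) 1--21.

\bibitem{suarez} M.\ Su\'arez-\'Alvarez, The action of the Nakayama automorphism of a Frobenius algebra on Hochschild cohomology, arXiv:2502.04546.

\end{thebibliography}

\end{document}
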